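\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\disc}{disc}

\title{Rarefied Elliptic Hypergeometric Identities\\ and the Bethe Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every identity between two balanced elliptic hypergeometric integrals on root systems implies its rarefied (lens space) analogue, up to an overall sign, for every $r$ coprime to an integer attached to the identity. This confirms an expectation of Spiridonov away from finitely many primes, and some primes must in general be excluded. The integer is the period of a component of the Bethe variety under a single modular transformation. We show that it is $1$ in two cases. This proves, for all $r$, the conjectured S-duality of the lens space index of $SU(M)$ gauge theory with $2M$ flavors, as well as a rarefied beta integral of type $G_2$.
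\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Spi}, Spiridonov developed a theory of ``rarefied'' elliptic hypergeometric integrals. These depend on a positive integer $r$, and are obtained from the ordinary integrals (the case $r=1$) by giving each variable a discrete companion in $\Z/r\Z$. Having established rarefied forms of the $C_n$ beta integrals, he put forward the expectation that all identities between elliptic hypergeometric integrals have such analogues. The same question arises in physics. Up to normalization, the ordinary integrals are superconformal indices on $S^3\times S^1$, and the rarefied ones are indices on $(S^3/\Z_r)\times S^1$ \cite{BNY}, so a duality between two gauge theories predicts an identity for each $r$. Our purpose here is to show that, away from finitely many primes, the rarefied identities are consequences of the ordinary ones.

The known rarefied identities were proved one family at a time. The univariate beta integral is due to Kels \cite{Kels} and Spiridonov \cite{Spi}. Kels and Yamazaki \cite{KY1} extended the $A_n$ and $BC_n$ transformations of \cite{R1}, and recently deduced the corresponding identities for orthogonal groups \cite{KY2}. Identities that do not follow from these have each needed a new argument. A case in point is the S-duality of $\mathcal N=2$ gauge theory with group $SU(M)$ and $2M$ flavors. For $r=1$ this was conjectured in \cite{GRRY} and proved by Rains and Rosengren \cite{RR}. The lens space version was proposed in \cite{BNY} and tested in limits and expansions in \cite{ABF,RY}, but to our knowledge has remained open. Moreover, Razamat and Willett \cite{RW} found that the lens space index can distinguish theories having the same ordinary index, so there is no unconditional implication from $r=1$ to general $r$.

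It turns out that the failure of this implication is controlled by a single integer. Write $I^A_r(u,\nu)$ for the rarefied integral attached to a semisimple group and a balanced collection of weights $A$, where $u$ and $\nu$ are the continuous and discrete parameters. Our main result, Theorem~\ref{thm:main}, attaches to any pair $A,B$ a positive integer $N$ such that
\[
I^A_1=I^B_1\qquad\Longrightarrow\qquad I^A_r(u,\nu)=\pm I^B_r(u,\nu)\quad\text{whenever }\gcd(r,N)=1.
\]
The groups and their ranks are arbitrary, and nothing is assumed about how the first identity was proved. The sign is independent of $u$ and $\nu$. We show that it is $+$ when the weights are symmetric under negation, but do not determine it in general. We also give a criterion for $N=1$, which yields the S-duality identity for all $M$ and $r$ (Theorem~\ref{thm:S}), and a rarefied form of the $G_2$ integral of Ito and Noumi \cite{IN} for all $r$ (Theorem~\ref{thm:G2}).

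The argument runs as follows. Both sides are Puiseux series in $p$ with coefficients rational in a root of $q$. Following a technique of Rains \cite{R2}, it is enough to compare those coefficients on a Zariski dense set, and we take this to be a set of roots of unity. As $q$ tends to a root of unity of order $m$, the ordinary integral is dominated by the saddle points above one solution of the Bethe equations. Its leading term is then built from the elliptic curve $\C^*/p^\Z$ and the torsion point $q$. As $q$ tends to a root of unity of order $d$, the leading term of the rarefied integral is given by {\em the same expression}, now for the curve $\C^*/p^{r\Z}$ and the point $pq$, of order $m=rd$. The two leading terms are thus expansions of one function at two cusps of the modular curve $X_1(m)$, and we may continue the identity from one cusp to the other. The only danger is that we arrive at the wrong solution of the Bethe equations. But those equations live on the quotient of the curve by the torsion point, so they do not depend on $m$, and one integer $N$ measures the obstruction for all $m$ at once.

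Several ingredients have appeared before. Root of unity limits of the elliptic beta integral and its rarefied form were studied in \cite{BS,KY3}, and leading terms of a similar shape occur for Nahm sums \cite{GZ}. The Bethe equations appear in \cite{CKW,BM}, where indices with commensurable nomes are written as sums over all solutions. Modular relations between indices on different manifolds were proposed in \cite{Gad}. We use only one solution of the Bethe equations, and need no hypothesis on the others.

The paper is organized as follows. Section~\ref{sec:int} defines the integrals and establishes their rationality and shift properties. Section~\ref{sec:lim} computes the limit at a root of unity. Section~\ref{sec:bethe} introduces the Bethe variety and interprets the limit as a function on it. The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:one} treats the two identities that we obtain for all $r$.

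\medskip
{\bf Notation.} We write $e(x)=\exp(2\pi i x)$, $p=e(\tau)$ and $q=e(\sigma)$, with $\tau,\sigma$ in the upper half-plane, and
\[
(z;p)=\prod_{j\ge0}(1-p^jz),\qquad \theta_p(z)=(z;p)(p/z;p),\qquad
\Gamma(z;p,q)=\prod_{a,b\ge0}\frac{1-p^{a+1}q^{b+1}/z}{1-p^aq^bz}.
\]
The Bernoulli polynomials are $B_1(x)=x-\frac12$ and $B_2(x)=(x-\frac12)^2-\frac1{12}$. The least nonnegative residue of $\mu$ modulo $r$ is $[\mu]$. For $\mu<0$, a product $\prod_{j=0}^{\mu-1}a_j$ means $\prod_{j=\mu}^{-1}a_j^{-1}$, and similarly for sums.

We use the rarefied gamma function in the normalization of \cite{Spi}: for $\mu\in\Z$,
\[
\Gamma_r(z,\mu)=(-z)^{\binom\mu2}p^{\binom\mu3}q^{-\binom{\mu+1}3}\,
\Gamma(zp^\mu;p^r,pq)\,\Gamma(zq^{r-\mu};q^r,pq).
\]
The following properties are immediate from $\Gamma(qz;p,q)=\theta_p(z)\Gamma(z;p,q)$ and the quasiperiodicity of $\theta_p$. Swapping $p$ and $q$ has the same effect as negating $\mu$. We have
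\begin{gather}
\Gamma_r(z,\mu)=\chi_\mu\prod_{\substack{a,b\ge1\\ a-b\equiv-\mu\ (r)}}(1-p^aq^b/z)\prod_{\substack{a,b\ge0\\ a-b\equiv\mu\ (r)}}(1-p^aq^bz)^{-1},\label{eq:prod}\\
\Gamma_r(qz,\mu+1)=(-z)^\mu p^{\binom\mu2}\theta_{p^r}(zp^\mu)\,\Gamma_r(z,\mu),\label{eq:rec}
\end{gather}
where $\pm\chi_\mu$ is a monomial in $z,p,q$, and $\chi_0=1$. Finally, with
\[
g(y,\mu)=\tfrac12\mu^2\big(y-\tfrac{\tau+\sigma}2\big)+\tfrac16\mu^3(\tau-\sigma),
\]
we have
\begin{equation}\label{eq:quasi}
\frac{\Gamma_r(e(y),\mu+rl)}{\Gamma_r(e(y),\mu)}
=(-1)^{(r-1)\mu l+\binom r2l}\,
e\Big(\tfrac{r-1}r\big(g(y,\mu+rl)-g(y,\mu)\big)-\tfrac16\tbinom r2(\tau-\sigma)l\Big).
\end{equation}
In particular, $\Gamma_1(z,\mu)=\Gamma(z;p,q)$.

For a lattice $L\subset\C$, we denote the Weierstrass sigma function by $\vartheta_L$, the discriminant by $\disc L$, and the absolute value of the Siegel function by $\|y\|_L$; see \cite[Chapter~2]{KL}. The last is $L$-periodic, and is unchanged when $y$ and $L$ are scaled together. It differs from $|\vartheta_L(y)|$ by a constant times the exponential of a real quadratic form in $y$. For $L=\Z+\Z\tau$,
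\begin{equation}\label{eq:norm}
\|y\|_L=|p|^{B_2(\Im y/\Im\tau)/2}\,|\theta_p(e(y))|,\qquad \disc L=(2\pi)^{12}p\,(p;p)^{24}.
\end{equation}

\section{Balanced integrals}\label{sec:int}

We first specify the integrals to be considered. Let $G$ be a compact connected semisimple group, possibly trivial, with rank $n$, cocharacter lattice $\Lambda$ and Weyl group $W$. Fix also an integer $f\ge0$, the number of free parameters.

\begin{defn}
A {\em datum} for $G$ is a finite $W$-invariant multiset of triples $(w,\ell,\rho)$, where $w\colon\Lambda\to\Z$ and $\ell\colon\Z^f\to\Z$ are linear and $\rho$ is rational with $0<\rho<1$. We call these triples {\em matter fields} and give them the sign $\eps=1$. To them we adjoin, with sign $\eps=-1$, a field $(\alpha,0,0)$ for each root $\alpha$, and $n$ {\em zero fields} $(0,0,0)$. To the $i$th field we attach the linear forms
\[
y_i(\xi,u,s)=w_i(\xi)+\ell_i(u)+\rho_is,\qquad \bar y_i=y_i-s/2,\qquad \xi\in\Lambda\otimes\C,\ u\in\C^f,\ s\in\C.
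\]
We write $\la\phi\ra=\sum_i\eps_i\phi_i$ for a signed sum over all fields. Products $\prod_i$ always omit the zero fields. The datum is {\em balanced} if $\la\bar y^3\ra$ is independent of $\xi$.
\end{defn}

This is the usual balancing condition, or in physical terms the absence of gauge anomalies. All data below are balanced. By $W$-invariance and polarization,
\begin{equation}\label{eq:bal}
\la a\ra=0,\qquad \la abc\ra=0
\end{equation}
whenever $a_i=w_i(\xi)$ for some $\xi$, and $b_i$, $c_i$ are the values of $\bar y_i$ at any two points. In particular, if $\mu_i=w_i(k)+\ell_i(\nu)$ and $l_i=w_i(\lambda)$ with $k,\lambda\in\Lambda$ and $\nu\in\Z^f$, then
\begin{equation}\label{eq:par}
\la\mu l\ra\equiv\la\mu l^2\ra=0\pmod2 .
\end{equation}

The corresponding density is
\[
\Delta_r(\xi,u;k,\nu)=\prod_i\Gamma_r\big(e(y_i(\xi,u,\tau+\sigma)),\,w_i(k)+\ell_i(\nu)\big)^{\eps_i}.
\]
By \eqref{eq:quasi}, \eqref{eq:bal} and \eqref{eq:par}, this depends on $k$ only modulo $r\Lambda$. We may thus define
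\[
I_r(u,\nu)=\frac{(p^r;p^r)^n(q^r;q^r)^n}{|W|}\sum_{k\in\Lambda/r\Lambda}\ \int_{\Lambda\otimes\R/\Lambda}\Delta_r(\xi,u;k,\nu)\,d\xi,
\]
where $d\xi$ has total mass $1$. This is holomorphic on the convex domain where $\Im y_i(0,u,\tau+\sigma)>0$ for all matter fields, and identities are understood to hold on the intersection of the relevant domains. For $r=1$ it is the ordinary elliptic hypergeometric integral, and is independent of $\nu$. Any gamma functions multiplying an integral are included as matter fields with $w=0$.

Let $D$ be a common denominator of the $\rho_i$.

\begin{lem}\label{lem:rat}
The function $I_r(u,\nu)$ is a Laurent series in $p^{1/D}$, whose coefficients are Laurent polynomials in $e(u_1),\dots,e(u_f)$ over $\Q(q^{1/D})$. Moreover, $I_1=1+O(p^{1/D})$.
\end{lem}

\begin{proof}
Put $z^\alpha=e(\alpha(\xi))$ and $Q=q^r$, and expand $\Delta_r$ by \eqref{eq:prod}. Apart from the monomials $\chi_\mu$, the only factors not tending to $1$ as $p\to0$ are
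\begin{equation}\label{eq:zero}
\prod_\alpha\big(z^\alpha q^{[-\alpha(k)]};Q\big).
\end{equation}
Taking logarithms and summing over $b$, we see that the product of the other factors is a power series in $p^{1/D}$ with coefficients Laurent polynomials in $z$ and $e(u)$ over $\Q(q^{1/D})$. Pairing $\alpha$ with $-\alpha$ writes \eqref{eq:zero} as a Laurent polynomial in $z$ and $q$ times $\prod_{\alpha>0}\theta_Q(z^\alpha q^{-\alpha(k)})$. By Macdonald's identity \cite{Mac}, $(Q;Q)^n\prod_{\alpha>0}\theta_Q(z^\alpha)$ is a sum over the affine Weyl group of distinct monomials in $z$, each with coefficient of the form $\pm Q^j$. The first claim follows by integrating term by term.

For $r=1$ and $p=0$, we are integrating Macdonald's sum against $|W|^{-1}\prod_{\alpha>0}(1-z^{-\alpha})$. Only the terms indexed by $W$ contribute, and they give $1$.
\end{proof}

We next consider how the density changes when the continuous and discrete variables are shifted together. It will be important to express the answer in terms of a lattice, with no choice of basis. For a lattice $L$ and a point $(\xi,u,s)$, define
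\[
R^L_{k,\nu}(\xi)=\prod_i\prod_{j=0}^{\mu_i-1}\big((-1)^j\vartheta_L(y_i+js)\big)^{\eps_i},\qquad \mu_i=w_i(k)+\ell_i(\nu),
\]
and put $R^L_k=R^L_{k,0}$. Under simultaneous scaling of $L,\xi,u,s$, this is homogeneous of degree $\la\ell(\nu)\ra$.

\begin{lem}\label{lem:R}
The function $R^L_{k,\nu}$ is periodic in $\xi$ under $\Lambda\otimes L$, and satisfies
\[
R^L_{k+k',\nu}(\xi)=R^L_{k'}(\xi)\,R^L_{k,\nu}(\xi+sk'),\qquad
|R^L_k|=\prod_i\prod_{j=0}^{w_i(k)-1}\|y_i+js\|_L^{\eps_i}.
\]
\end{lem}

\begin{proof}
Let $\omega$ be a basis element of $L$ with quasiperiod $\eta$, and let $l_i=w_i(\lambda)$. The shift $\xi\mapsto\xi+\lambda\omega$ multiplies $R^L_{k,\nu}$ by
\[
(-1)^{\la\mu l\ra}\exp\big(\eta\la l\mu(\bar y+\mu s/2+l\omega/2)\ra\big),
\]
which is $1$ by \eqref{eq:bal} and \eqref{eq:par}. The two sides of the cocycle relation differ by $(-1)^{\la\mu\,w(k')\ra}=1$. For the last claim, note that
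\begin{equation}\label{eq:sq}
\sum_{j=0}^{\mu-1}(y+js)^2=\mu\bar y^2+\mu^2\bar ys+\mu^3s^2/3-\mu s^2/12 .
\end{equation}
When $\nu=0$, the signed sum of this over all fields vanishes by \eqref{eq:bal}. Applying this to the images of $\xi,u,s$ under real linear functionals on $\C$, we see that the same holds with the square replaced by any real quadratic form. The factors relating $|\vartheta_L|$ to $\|\cdot\|_L$ therefore cancel.
\end{proof}

\begin{lem}\label{lem:shift}
For $L=\Z+\Z r\tau$ and $s=\tau+\sigma$, we have
\[
\Delta_r(\xi+\sigma k,u+\sigma\nu;k,\nu)=\kappa_\nu\,R^L_{k,\nu}(\xi)\,\Delta_r(\xi,u;0,0).
\]
Here $\kappa_\nu$ is nonzero, entire in $\sigma$, and independent of $\xi$ and $k$, with $\kappa_0=1$. It depends on the datum only through $\la\ell(\nu)\ra$ and the quadratic form $\la\ell(\nu)\bar y^2\ra$.
\end{lem}

\begin{proof}
Put $\tilde\vartheta(y)=e(-y/2)\theta_{p^r}(e(y))$, which has the form $Ce^{cy^2}\vartheta_L(y)$. For $z=e(y)$, the multiplier in \eqref{eq:rec} is
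\[
(-1)^\mu\, e\big(g(y+\sigma,\mu+1)-g(y,\mu)+(\tau-\sigma)/12\big)\,\tilde\vartheta(y+\mu\tau).
\]
Iterating this and using \eqref{eq:sq} gives the stated formula, with $\log\kappa_\nu$ a linear combination of $\la\mu\ra$, $\la\mu\bar y^2\ra$, $\la\mu^2\bar y\ra$ and $\la\mu^3\ra$ whose coefficients depend only on $r,\tau,\sigma$. By \eqref{eq:bal}, we may set $\xi=k=0$ in these four sums.
\end{proof}

Taking $r=1$ and letting $\sigma\to1$, we obtain in particular
\begin{equation}\label{eq:bethe}
\kappa_\nu R^L_{k,\nu}=\prod_i\theta_p(e(y_i))^{\eps_i(w_i(k)+\ell_i(\nu))}\qquad\text{for }L=\Z+\Z\tau,\ s=\tau+1.
\end{equation}

\section{The root of unity limit}\label{sec:lim}

One phase function will govern the limit for every $r$ and every root of unity we consider. Define
\[
\mathcal L(z;p)=\sum_{a\ge0}\Li_2(p^az)-\sum_{a\ge1}\Li_2(p^a/z),\qquad
S(\xi;\tau,u)=\big\la\mathcal L\big(e(y(\xi,u,\tau+1));p\big)\big\ra.
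\]
For $|u|<1$, the matter fields contribute $O(p^{1/D})$, uniformly on a complex neighborhood of the real torus. For real $\xi$, the remaining fields contribute
\[
S_0(\xi)=-\frac{n\pi^2}6-2\pi^2\sum_{\alpha>0}B_2(\{\alpha(\xi)\}),
\]
where braces denote the fractional part. This is invariant under $W\ltimes\Lambda$, and on the fundamental alcove it is a strictly concave quadratic. Its critical point $\xi_0$ is given on each simple factor by $\alpha(\xi_0)=(\alpha,\varrho)/h^\vee$, where $\varrho$ is the Weyl vector, $h^\vee$ is the dual Coxeter number, and long roots have square length $2$. Since $0<(\alpha,\varrho)<h^\vee$ for $\alpha>0$, this point is interior to the alcove. The Freudenthal--de~Vries formula $|\varrho|^2=h^\vee\dim G/12$, applied to each factor, gives $S_0(\xi_0)=0$. The maxima of $S_0$ thus form the orbit of $\xi_0$ under $W\ltimes\Lambda$, with stabilizer of order $|\pi_1(G)|$.

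Now let $\cU=\{(\tau,u):\Im\tau>C,\ |u|<1\}$, with $C$ large depending only on the datum. On $\cU$, the function $S$ has a unique critical point $\xi_*(\tau,u)$ near $\xi_0$. It is nondegenerate, and the critical value $S_*(\tau,u)$ is a power series in $p^{1/D}$ without constant term. Since $\partial_y\mathcal L(e(y);p)=-2\pi i\log\theta_p(e(y))$, equation \eqref{eq:bethe} gives
\begin{equation}\label{eq:dS}
\exp(-\partial_kS/2\pi i)=R_k^{\Z+\Z\tau}\qquad (s=\tau+1).
\end{equation}

To describe the leading term, suppose that $s$ has order $m$ in $\C/L$, and put $L'=L+\Z s$. Let $k_1,\dots,k_n$ be a basis of $\Lambda$, and put
\[
H=\det_{1\le a,b\le n}\big(\partial_{k_a}\log R^{L'}_{k_b}\big).
\]
Consider a point at which no $y_i$ lies in $L'$ (zero fields excepted), $H\ne0$, and $R^L_{mk}=1$ for all $k\in\Lambda$. By Lemma~\ref{lem:R}, $R^L_{k,\nu}$ then depends only on $k$ modulo $m\Lambda$, and we define
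\begin{equation}\label{eq:Psi}
C_\nu=\sum_{k\in\Lambda/m\Lambda}R^L_{k,\nu},\qquad
\Psi=\frac{|\disc L|^{n/24}\,|C_0|}{|\pi_1(G)|\,|H|^{1/2}}\prod_i\prod_{j=0}^{m-1}\|y_i+js\|_L^{\eps_iB_1((j+\rho_i)/m)}.
\end{equation}
Note that $\Psi$ is invariant under simultaneous scaling of $L,\xi,u,s$.

\begin{prop}\label{prop:lim}
Let $d\ge1$ be coprime to $r$, and put $m=rd$ and $\sigma=1/d+i\delta/2\pi$. As $\delta\to0^+$, we have
\[
I_r(u+\sigma\nu,\nu)=\exp\Big(\frac{S_*(d\tau,du)}{md\,\delta}\Big)\big(\Phi_\nu(\tau,u)+o(1)\big),
\]
locally uniformly for $(d\tau,du)\in\cU$. The quantities \eqref{eq:Psi} are defined at
\[
L=\Z+\Z r\tau,\qquad s=\tau+1/d,\qquad \xi=\xi_*(d\tau,du)/d,
\]
and $\Phi_\nu$ is $\kappa_\nu C_\nu$ times a nonzero factor independent of $\nu$. Moreover, $|\Phi_0|=\Psi\,|p|^{E_r}$, where
\[
E_r=-\frac1{2r}\Big\la\bar\rho\Big(\bar\beta^2-\frac1{12}\Big)\Big\ra-\frac{r^2-1}{12r}\la\bar\beta\ra,\qquad
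\bar\rho_i=\rho_i-\frac12,\quad \bar\beta_i=\ell_i\Big(\frac{\Im u}{\Im\tau}\Big)+\bar\rho_i .
\]
\end{prop}

\begin{proof}
Put $\zeta=e(1/d)$, so that $q=\zeta e^{-\delta}$. For $x\notin[1,\infty)$ and real $c$, the Euler--Maclaurin formula gives
\[
\sum_{b\ge0}\log\big(1-xe^{-(b+c)h}\big)=-\Li_2(x)/h-B_1(c)\log(1-x)+O(h).
\]
Split the denominator of \eqref{eq:prod} into the classes $b\equiv j$, and the numerator into the classes $b\equiv-j$, modulo $m$. For fixed $a$, the admissible $j$ form one class modulo $r$, so $\zeta^j$ runs once through the $d$th roots of unity. Using $\sum_{\epsilon^d=1}\Li_2(\epsilon x)=\Li_2(x^d)/d$, we find
\begin{equation}\label{eq:EM}
\log\frac{\Gamma_r(ze^{-c\delta},\mu)}{\chi_\mu}
=\frac{\mathcal L(z^d;p^d)}{md\,\delta}+\sum_{j=0}^{m-1}B_1\Big(\frac{j+c}m\Big)\log\theta_{p^r}\big(z\zeta^jp^{[\mu+j]}\big)+O(\delta),
\end{equation}
locally uniformly for $|p|<|z|<|p|^{-1}$ and $z^d\notin[1,\infty)$. We apply this to each field, with $c=\rho_i+\ell_i(\nu)$. The modular transformation of Dedekind's eta function gives
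\[
(q^r;q^r)=\epsilon\,(2\pi/m\delta)^{1/2}\exp(-\pi^2/6md\delta)\,(1+O(\delta)),\qquad|\epsilon|=1.
\]
Hence, on a complex neighborhood of each point for which $d\xi$ maximizes $S_0$,
\begin{equation}\label{eq:loc}
(q^r;q^r)^n\Delta_r(\xi,u+\sigma\nu;k,\nu)=\Big(\frac{2\pi}{m\delta}\Big)^{n/2}\exp\Big(\frac{S(d\xi;d\tau,du)}{md\,\delta}\Big)\big(a(\xi;k,\nu)+O(\delta)\big),
\end{equation}
with $a$ holomorphic and nonzero. The exponent does not depend on $k$ or $\nu$.

On the whole real torus, the left-hand side of \eqref{eq:loc} is at most $\exp((\Re S+o(1))/md\delta)$ in absolute value. Indeed, the only factors for which \eqref{eq:EM} is not uniform there are those in \eqref{eq:zero}. For these we bound $\log|1-x|$ by $\max(\log|1-x|,-K)$, use uniform convergence of the resulting Riemann sums, and let $K\to\infty$. Since $S$ is close to $S_0$, the complement of small balls around the maxima is therefore negligible. Within each ball we translate the contour, using a cutoff, so that it passes through the nearby critical point of $S$. The function $\Re S$ is strictly concave along the translated part, so Laplace's method applies.

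The sum over $k$ is $W$-invariant in $\xi$. We may thus replace $1/|W|$ by $1/|\pi_1(G)|$ and retain only the critical points $(\xi_*+\lambda)/d$, $\lambda\in\Lambda/d\Lambda$. By the Chinese remainder theorem, the pairs $(\lambda,k)$ may be taken to be $(k,k)$ with $k\in\Lambda/m\Lambda$. This proves the asymptotic formula, with
\[
\Phi_\nu=\frac{(2\pi)^n(p^r;p^r)^n}{|\pi_1(G)|\,d^{n/2}\det(-S'')^{1/2}}\sum_{k\in\Lambda/m\Lambda}a\Big(\frac{\xi_*+k}d;k,\nu\Big),
\]
where $S''$ is the Hessian at $\xi_*$.

Now substitute \eqref{eq:loc} into Lemma~\ref{lem:shift} at $\xi=\xi_*/d$. We have $d(\xi+\sigma k)=\xi_*+k+O(\delta)$, and $\xi_*+k$ is a critical point, so the value of $S$ there is $S_*+O(\delta^2)$. Therefore
\[
a\big((\xi_*+k)/d;k,\nu\big)=\kappa_\nu R^L_{k,\nu}\,a(\xi_*/d;0,0).
\]
The left-hand side depends only on $k$ modulo $m\Lambda$. It follows that $R^L_{mk}=1$, and that $\Phi_\nu$ is proportional to $\kappa_\nu C_\nu$ as claimed.

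It remains to compute the absolute value. Here $dL'=\Z+\Z d\tau$ and $ds=d\tau+1$, so \eqref{eq:dS} gives $|\det S''|=(2\pi/d)^n|H|$. In particular $H\ne0$. By \eqref{eq:norm}, the factor in front of the sum has absolute value
\[
|\pi_1(G)|^{-1}\,|\disc L|^{n/24}\,|H|^{-1/2}\,|p|^{-rn/24}.
\]
By \eqref{eq:EM}, $a(\xi_*/d;0,0)$ is, up to a unimodular constant, a product of powers of the functions $\theta_{p^r}(e(y_i+j/d+[j]\tau))$, and $j/d+[j]\tau\equiv js$ modulo $L$. Converting these by \eqref{eq:norm} gives the product in \eqref{eq:Psi} times a power of $|p|$. With $\beta=\Im y/\Im\tau$ and $\bar\beta=\beta-\frac12$, a field contributes to the exponent $\eps$ times
\begin{align*}
-\frac r2\sum_{j=0}^{m-1}B_1\Big(\frac{j+\rho}m\Big)B_2\Big(\frac{\beta+[j]}r\Big)
&=-\frac r2\sum_{j=0}^{r-1}B_1\Big(\frac{j+\rho}r\Big)B_2\Big(\frac{\beta+j}r\Big)\\
&=-\frac{\bar\rho(\bar\beta^2-1/12)}{2r}-\frac{(r^2-1)\bar\beta}{12r}.
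\end{align*}
At $\rho=\beta=0$ this is $r/24$, so the zero fields account for the factor $|p|^{-rn/24}$. By \eqref{eq:bal}, the total is independent of $\xi$, and equals $E_r$.
\end{proof}

Although the integral is singular in this limit, its initial coefficients are not.

\begin{cor}\label{cor:coef}
Let $I_r(u+\sigma\nu,\nu)=\sum_{j\ge j_0}J_{\nu,j}\,p^{j/D}$. Then $\Phi_\nu$ is a Laurent series in $p^{1/D}$, and for $d>j-j_0$ its coefficient of $p^{j/D}$ is the value of $J_{\nu,j}$ at $\sigma=1/d$. In particular, $\Phi_0=1+O(p^{1/D})$ when $r=1$.
\end{cor}

\begin{proof}
The exponential factor in Proposition~\ref{prop:lim} is a power series of the form $1+O(p^{d/D})$, so dividing by it leaves the first $d$ coefficients unchanged. The quotient converges uniformly on a circle in the $p^{1/D}$-plane, and hence coefficientwise.
\end{proof}

\section{The Bethe variety}\label{sec:bethe}

We now use homogeneity to normalize $s=1$. Then $L'=\Z+\Z\omega$ for some $\omega$, and the parameter space becomes
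\[
\cP=\{(\omega,u):\Im\omega>0,\ u\in\C^f\}.
\]

\begin{defn}
The {\em Bethe variety} $X$ of a datum is the set of triples $(\omega,u,\xi)$, with $(\omega,u)\in\cP$ and $\xi\in\Lambda\otimes(\C/L')$, such that
\[
y_i\notin L'\ \text{(zero fields excepted)},\qquad R^{L'}_k=1\ \text{for all }k\in\Lambda,\qquad H\ne0.
\]
\end{defn}

The condition $H\ne0$ makes $X$ a manifold, locally biholomorphic to $\cP$. It is preserved by $W$. Since the definition involves only the lattice $L'$, it is also preserved by
\[
T\colon(\omega,u,\xi)\mapsto(\omega+1,u,\xi).
\]
By \eqref{eq:dS}, our critical point defines an open embedding
\[
\iota\colon\cU\to X,\qquad \iota(\tau,u)=\frac1{\tau+1}\big(\tau,\,u,\,\xi_*(\tau,u)\big).
\]

\begin{lem}\label{lem:cover}
Over the complement of a proper analytic subset of $\cP$, the map $X\to\cP$ is a finite covering. The number of connected components of $X$ is at most its degree.
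\end{lem}

\begin{proof}
The family of tori $\Lambda\otimes(\C/L')$ is proper over $\cP$, and $X$ is the complement of an analytic subset in an analytic subset of this family. The closure $\bar X$ is therefore analytic, and $\bar X\setminus X$ is analytic of dimension less than $\dim\cP$. By Remmert's theorem, the image of $\bar X\setminus X$ is a proper analytic subset of $\cP$. Over its complement, which is connected, our map is a proper local homeomorphism. Every component of $X$ has open image, so contains at least one sheet.
\end{proof}

\begin{defn}
Let $X^\circ$ be the union of the $W$-translates of the component of $X$ containing $\iota(\cU)$. The {\em period} of the datum is the least $N\ge1$ such that $T^NX^\circ=X^\circ$.
\end{defn}

The period exists by Lemma~\ref{lem:cover}, and is at most the generic number of nondegenerate solutions of the Bethe equations. We can now state precisely the sense in which the ordinary and rarefied limits are the same function.

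\begin{prop}\label{prop:same}
For each $m\ge1$, the formulas \eqref{eq:Psi} with $L=\Z m+\Z\omega$ define $W$-invariant functions $\Psi_m=\Psi$ and $O_{m,\nu}=C_\nu/C_0$ on $X^\circ$. The function $\Psi_m^2$ is real analytic and vanishes on no nonempty open set, and $O_{m,\nu}$ is meromorphic.

Let $m=rd$ with $r,d$ coprime, and let $l$ be an integer such that
\[
l\equiv1\pmod r,\qquad l\equiv0\pmod d,\qquad T^lX^\circ=X^\circ.
\]
Then the limits of Proposition~\ref{prop:lim} satisfy
\begin{equation}\label{eq:same}
|\Phi_0|=|p|^{E_r}\,\Psi_m(x),\qquad
\frac{\Phi_\nu}{\Phi_0}=\kappa_\nu\,(\tau+1/d)^{\la\ell(\nu)\ra}\,O_{m,\nu}(x),\qquad x=T^{-l}\iota(d\tau,du).
\end{equation}
\end{prop}

\begin{proof}
Divide $L,\xi,u,s$ in Proposition~\ref{prop:lim} by $\tau+1/d$. The result lies over the point $\iota(d\tau,du)$, with $\omega=d\tau/(d\tau+1)$, and the lattice becomes
\[
\Z d(1-\omega)+\Z r\omega=\Z m+\Z(\omega-l).
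\]
Indeed, the two congruences on $l$ give the inclusion from left to right, and both lattices have index $m$ in $L'$. This proves \eqref{eq:same}, provided that the functions are defined on $X^\circ$.

By Lemma~\ref{lem:R}, the function $R^L_{mk}$ for $L=\Z m+\Z\omega$ is invariant under translation of $\xi$ by both $\Lambda\otimes L$ and $\Lambda$, so it is holomorphic on $X$. The case $(r,d,l)=(1,m,0)$ of the previous paragraph shows that it equals $1$ on $\iota(\cU)$ for every $k$, and hence on $X^\circ$. So \eqref{eq:Psi} makes sense on $X^\circ$ once a lift of $\xi$ is chosen.

Changing the lift by $\Lambda\otimes L$ has no effect. Changing it by $k\in\Lambda$ divides every $C_\nu$ by $R^L_k$. On the other hand, the shift $y\mapsto y+1$ multiplies $\prod_{j=0}^{m-1}\|y+j\|_L^{B_1((j+\rho)/m)}$ by
\[
\|y\|_L\prod_{j=0}^{m-1}\|y+j\|_L^{-1/m}.
\]
The product in \eqref{eq:Psi} is therefore multiplied by $|R^L_k|\,|R^L_{mk}|^{-1/m}=|R^L_k|$. Thus $\Psi$ and $C_\nu/C_0$ are independent of the lift. Their analyticity and $W$-invariance are clear. Finally, Corollary~\ref{cor:coef} for $(r,d)=(1,m)$ shows that $C_0$ does not vanish identically on $\iota(\cU)$.
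\end{proof}

\section{Rarefied transformations}\label{sec:main}

Let $A$ and $B$ be data with the same $f$, and let $D$ be a common denominator for both. Their union is a datum $A\times B$ for the product of the two groups, and its Bethe variety is the fiber product $X^A\times_\cP X^B$. In this section, $X^\circ$ and $N$ refer to $A\times B$, and we regard the functions of Proposition~\ref{prop:same} for $A$ and for $B$ as functions on $X^\circ$.

Suppose that $I^A_1=I^B_1$. For $r=1$, the limits $\Phi^A_0$ and $\Phi^B_0$ are generically nonzero, so $\exp((S^A_*-S^B_*)/md\delta)$ has a finite nonzero limit as $\delta\to0$. This forces $S^A_*=S^B_*$, and thus
\begin{equation}\label{eq:r1}
\Phi^A_\nu=\Phi^B_\nu\qquad\text{for $r=1$ and all $d$, $\nu$.}
\end{equation}
We first use this to match the elementary factors in \eqref{eq:same}. The resulting relations are among the 't~Hooft anomaly matching conditions, whose connection with modular transformations was observed in \cite{SV}.

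\begin{lem}\label{lem:anom}
If $I^A_1=I^B_1$, then $\la\ell(\nu)\ra$ and $\kappa_\nu$ are the same for $A$ and $B$, and
\[
E^A_r-E^B_r=-\frac{r^2-1}{12r}\gamma,\qquad \gamma=\la\bar\rho\ra^A-\la\bar\rho\ra^B.
\]
\end{lem}

\begin{proof}
Take $r=d=1$. By Proposition~\ref{prop:lim}, \eqref{eq:bethe} and \eqref{eq:norm},
\[
|\Phi_0|=\Psi\,|p|^{-\la\bar\rho(\bar\beta^2-1/12)\ra/2},\qquad
\Big|\frac{\Phi_\nu}{\Phi_0}\Big|=\prod_i\|y_i\|_{L'}^{\eps_i\ell_i(\nu)}\ |p|^{-\la\ell(\nu)(\bar\beta^2-1/12)\ra/2}.
\]
In each case the first factor extends to a positive real analytic function on $X$, which is $T$-invariant because $L=L'$. Let $F$ be the difference between the exponents of $|p|$ for $A$ and $B$ in either formula, a polynomial in $\Im u/\Im\tau$. By \eqref{eq:r1} and analytic continuation, $\Im\tau\cdot F$ agrees on $X^\circ$ with a $T$-invariant function. As a function on $\cP$, it is therefore invariant under $\omega\mapsto\omega+N$. The point $(\omega,v)\in\cP$ corresponds to $\tau=\omega/(1-\omega)$ and $u=v(\tau+1)$, so for real $v$ this function is
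\[
F(v)\,\Im\omega/|1-\omega|^2.
\]
This is periodic in $\omega$ only if $F(v)=0$.

Thus $\la\bar\rho(\bar\beta^2-1/12)\ra$ and $\la\ell(\nu)(\bar\beta^2-1/12)\ra$ agree for $A$ and $B$, as polynomials in $v$. The linear term of the first shows that $\la\ell(\nu)\bar\rho^2\ra$ agrees. The constant term of the second then shows that $\la\ell(\nu)\ra$ agrees. Hence so does $\la\ell(\nu)\bar\beta^2\ra$, and by homogeneity so does $\la\ell(\nu)\bar y^2\ra$. The claims follow from Lemma~\ref{lem:shift} and the formula for $E_r$.
\end{proof}

Call a datum {\em real} if, for each $\rho$, the multiset of weights $w$ of the matter fields with that value of $\rho$ is stable under negation.

\begin{thm}\label{thm:main}
Let $A$ and $B$ be balanced data such that $I^A_1=I^B_1$, and let $N$ be the period of $A\times B$. Then for every $r$ coprime to $N$ there is a sign $\epsilon_r$ such that
\[
I^A_r(u,\nu)=\epsilon_r\,I^B_r(u,\nu)
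\]
for all $\tau,\sigma,u$ and all $\nu\in\Z^f$. If $A$ and $B$ are real, then $\epsilon_r=1$.
\end{thm}

\begin{proof}
For any $m$, apply \eqref{eq:same} with $(r,d,l)=(1,m,0)$. By \eqref{eq:r1} and Lemma~\ref{lem:anom}, we obtain
\begin{equation}\label{eq:glob}
\Psi^A_m=\Psi^B_m,\qquad O^A_{m,\nu}=O^B_{m,\nu}
\end{equation}
on $\iota(\cU)$. By analytic continuation and Weyl group invariance, these hold on all of $X^\circ$.

Now let $r$ be coprime to $N$, and let $d$ be coprime to $r$. Choose $l$ with $l\equiv1\pmod r$ and $l\equiv0\pmod{dN}$. Then $T^l$ preserves $X^\circ$, so we may evaluate \eqref{eq:glob} for $m=rd$ at the point $T^{-l}\iota(d\tau,du)$. By \eqref{eq:same} and Lemma~\ref{lem:anom}, the limits for $(r,d)$ satisfy
\[
|\Phi^A_0|=|p|^a\,|\Phi^B_0|\not\equiv0,\qquad \Phi^A_\nu/\Phi^A_0=\Phi^B_\nu/\Phi^B_0,\qquad a=-\frac{r^2-1}{12r}\gamma .
\]
A meromorphic function of absolute value $1$ is constant, so $\Phi^A_0$ is a constant multiple of $p^a\Phi^B_0$. Both $\Phi^A_0$ and $\Phi^B_0$ are Laurent series in $p^{1/D}$, so $Da\in\Z$, and therefore $r$ divides the integer $2D\gamma$. This holds for infinitely many $r$, so $\gamma=0$. We conclude that
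\begin{equation}\label{eq:cd}
\Phi^A_\nu=c_d\,\Phi^B_\nu,\qquad |c_d|=1,
\end{equation}
where $c_d$ depends on $r$ and $d$, but not on $\tau,u,\nu$.

Fix $r$. Since $\Phi^B_0\not\equiv0$, some monomial in $p^{1/D}$ and $e(u)$ has a nonzero coefficient $b\in\Q(q^{1/D})$ in $I^B_r(u,0)$. Let $cb$ be the coefficient of that monomial in $I^A_r(u,0)$. By Corollary~\ref{cor:coef} and \eqref{eq:cd}, the rational function $c$ takes the value $c_d$ at $\sigma=1/d$ for all large $d$ coprime to $r$. For the same reason, each coefficient of
\[
I^A_r(u+\sigma\nu,\nu)-c\,I^B_r(u+\sigma\nu,\nu)
\]
vanishes at $\sigma=1/d$ for all large $d$ coprime to $r$. These coefficients are rational in $q^{1/D}$ by Lemma~\ref{lem:rat}, so they vanish identically. Thus $I^A_r(u,\nu)=c\,I^B_r(u,\nu)$, with $c$ depending only on $\sigma$.

For $\nu=0$, both integrals are symmetric in $\tau$ and $\sigma$, as we see by negating $k$. Hence $c$ is constant. It is rational and has absolute value $1$, so $c=\pm1$.

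Finally, take $u=\nu=0$ and $\tau=\sigma$ purely imaginary. Then $\Gamma_r(\bar z,-\mu)$ is the complex conjugate of $\Gamma_r(z,\mu)$, and $\Gamma_r(x,0)>0$ for $pq<x<1$. For a real datum, the density is therefore nonnegative and $I_r$ is positive.
\end{proof}

\begin{rem}
In particular, the rarefied identity holds whenever every prime factor of $r$ exceeds the product of the degrees of $X^A$ and $X^B$. For data that are not real, the sign can be read off from any one nonzero coefficient.
\end{rem}

\begin{rem}
The restriction on $r$ cannot simply be dropped. Let $A$ and $B$ have groups $SU(2)$ and $SO(3)$, each with three copies of the matter fields $(\pm\alpha,0,1/3)$. Then $I^A_1=I^B_1$ trivially. For $r=2$ and $p=q\to0$, a summand with $\alpha(k)$ even tends to $1$, while one with $\alpha(k)$ odd tends to $1/2$. So $I^A_2\to2$ and $I^B_2\to3/2$. Subtler examples, involving spin groups, are discussed in \cite{RW}.
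\end{rem}

\section{Identities of period one}\label{sec:one}

To obtain an identity for all $r$, we must show that $N=1$. The main tool is the case $m=1$ of \eqref{eq:glob}. Write $\Pi_\nu=R^{L'}_{0,\nu}$. This is a $T$-invariant function on the whole Bethe variety, and restricts to $O_{1,\nu}$.

\begin{prop}\label{prop:one}
Suppose that $I^A_1=I^B_1$, and that
\begin{itemize}
\item[\rm(i)] $A$ has period $1$;
\item[\rm(ii)] over a generic point of $\cP$, the functions $\Pi_\nu$ separate the $W$-orbits of $X^B$.
\end{itemize}
Then $A\times B$ has period $1$.
\end{prop}

\begin{proof}
Let $(x_A,x_B)$ be a generic point of $X^\circ$. By (i) and Lemma~\ref{lem:cover}, there is a point $x'_B$ with $(Tx_A,x'_B)\in X^\circ$. By \eqref{eq:glob},
\[
\Pi_\nu(x'_B)=\Pi_\nu(Tx_A)=\Pi_\nu(x_A)=\Pi_\nu(x_B)=\Pi_\nu(Tx_B).
\]
By (ii), $Tx_B$ is $W$-conjugate to $x'_B$, so $T(x_A,x_B)\in X^\circ$.
\end{proof}

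Condition (i) is vacuous when $A$ has trivial group, that is, for an evaluation formula. Our first application is of this kind. The case $r=1$ of the following theorem is due to Ito and Noumi \cite{IN}. Here and below, $z^w=e(w(\xi))$.

\begin{thm}\label{thm:G2}
Let $\alpha$ run over the roots of $G_2$, and $w$ over the weights of its seven-dimensional representation. Let $|t_a|<1$ and $\nu_a\in\Z$, for $1\le a\le5$, satisfy $(t_1\cdots t_5)^2=pq$ and $\nu_1+\dots+\nu_5=0$. Then for every $r\ge1$,
\begin{multline*}
\frac{(p^r;p^r)^2(q^r;q^r)^2}{12}\sum_{k\in\Lambda/r\Lambda}\int
\frac{\prod_{a,w}\Gamma_r(t_az^w,\nu_a+w(k))}{\prod_\alpha\Gamma_r(z^\alpha,\alpha(k))}\,d\xi\\
=\prod_{1\le a\le b\le5}\Gamma_r(t_at_b,\nu_a+\nu_b)
\prod_{\substack{J\subset\{1,\dots,5\}\\ |J|\in\{3,4\}}}\Gamma_r\Big(\prod_{a\in J}t_a,\sum_{a\in J}\nu_a\Big).
\end{multline*}
\end{thm}

\begin{proof}
Write $t_a=e(v_a)$, with $v_a=u_a+s/10$ and $\sum_au_a=0$. Let $A$ be the datum of the right-hand side, and $B$ that of the left. Both are real. The datum $B$ is balanced because $\sum_\alpha\alpha^2=4\sum_ww^2$. Given the case $r=1$, it remains to check (ii).

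The nonzero weights are $\pm\xi_1,\pm\xi_2,\pm\xi_3$, with $\xi_1+\xi_2+\xi_3=0$. We have
\[
\vartheta(v+\xi_i)\vartheta(v-\xi_i)=\vartheta(v)^2\vartheta(\xi_i)^2\big(\wp(\xi_i)-\wp(v)\big),
\]
where $\vartheta$ and $\wp$ refer to $L'$. So if $\nu$ is the difference of the $a$th and $b$th unit vectors, then up to a factor independent of $\xi$,
\[
\Pi_\nu=\frac{F(\wp(v_a))}{F(\wp(v_b))},\qquad F(x)=\prod_{i=1}^3(x-\wp(\xi_i)).
\]
A monic cubic is determined by the ratios of its values at five distinct points. Hence the $\Pi_\nu$ determine the points $\xi_i\in\C/L'$ up to order and individual signs. After acting by $W=S_3\times\{\pm1\}$, two solutions with the same $\Pi_\nu$ differ in at most one sign. Since both have sum zero, they are then equal.
\end{proof}

We now turn to S-duality. The case $r=1$ of the next theorem is the conjecture of \cite{GRRY} proved by Rains and Rosengren \cite{RR}.

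\begin{thm}\label{thm:S}
Let $M\ge2$ and $r\ge1$. Let $c,t,x_1,\dots,x_{2M}\in\C^*$ and $\gamma,\nu_0,\dots,\nu_{2M}\in\Z$ satisfy
\[
x_1\cdots x_{2M}=(ct)^M,\qquad \nu_1+\dots+\nu_{2M}=M(\gamma+\nu_0),
\]
and suppose that $pq/t$, $x_a$, $t/x_a$, $x_a/c$ and $ct/x_a$ lie in the open unit disc. Then the $SU(M)$ sum/integral
\[
\sum_{\substack{k\in(\Z/r\Z)^M\\ \sum k_i=0}}\ \int_{\substack{|z_i|=1\\ \prod z_i=1}}\
\prod_{i\ne j}\frac{\Gamma_r\big(\frac{pqz_i}{tz_j},k_i-k_j-\nu_0\big)}{\Gamma_r\big(\frac{z_i}{z_j},k_i-k_j\big)}
\prod_{i=1}^M\prod_{a=1}^{2M}\Gamma_r(x_az_i,\nu_a+k_i)\,\Gamma_r\Big(\frac t{x_az_i},\nu_0-\nu_a-k_i\Big)\,d\xi
\]
is invariant under $(x_a,\nu_a)\mapsto(x_a/c,\nu_a-\gamma)$, $1\le a\le2M$.
\end{thm}

\begin{proof}
Write $x_a=e(v_a)$ and $t=e(h)$, with $v_a=u_a+s/3$ and $h=u_0+2s/3$. For $\Z^f$ take the lattice of integer vectors $(\nu_0,\dots,\nu_{2M})$ with $M\mid\nu_1+\dots+\nu_{2M}$. The matter fields of $A$ have the linear forms
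\[
v_a+\xi_i,\qquad h-v_a-\xi_i,\qquad s-h+\xi_i-\xi_j\quad(i\ne j),
\]
all with $\rho=1/3$. This datum is real. The $\xi$-dependent part of $\la\bar y^3\ra$ is
\[
6M\big((h-s)+(s/2-h)+s/2\big)\sum_i\xi_i^2=0,
\]
so it is balanced. The datum $B$ is obtained by the substitution $v_a\mapsto v_a+h-\frac1M\sum_bv_b$, which is an automorphism of $\Z^f$ acting on $u$. Given the case $r=1$, it thus suffices to verify both conditions of Proposition~\ref{prop:one} for $A$.

For (ii), put $Q(v)=\prod_i\vartheta_{L'}(v+\xi_i)$, with $\sum_i\xi_i=0$. If $\nu_0=0$, then up to a factor independent of $\xi$,
\[
\Pi_\nu=\prod_a\big(Q(v_a)/Q(v_a-h)\big)^{\nu_a}.
\]
Suppose that $Q$ and $\tilde Q$ come from two solutions with the same $\Pi_\nu$. Taking $\nu$ to be a difference of unit vectors, we find a constant $\zeta\ne0$ such that
\[
\tilde Q(v)Q(v-h)-\zeta\,Q(v)\tilde Q(v-h)
\]
vanishes at $v_1,\dots,v_{2M}$. If this theta function is nonzero, it has exactly $2M$ zeros modulo $L'$, with sum $Mh$. For generic parameters $\sum_av_a\not\equiv Mh$, so it vanishes identically. The divisor of $\tilde Q/Q$ is then invariant under translation by the non-torsion point $h$, and so is zero. Thus the two solutions differ by a permutation.

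For (i), we will show that $X^\circ$ accumulates on a $T$-invariant locus along which the Bethe equations are nonsingular. Return to the normalization $s=\tau+1$. By \eqref{eq:bethe}, the equations say that the quantities
\[
F_i=z_i^{-M}\prod_{a=1}^{2M}\frac{\theta_p(x_az_i)}{\theta_p(t/x_az_i)}\prod_{j\ne i}\frac{\theta_p(pz_i/tz_j)}{\theta_p(pz_j/tz_i)},\qquad1\le i\le M,
\]
have a common value $\lambda$. Let $Y$ be the locus where $v_1+\dots+v_M=0$, $\xi_i=-v_i$ for all $i$, and none of the other forms in the product over fields takes a value in $L'$. It is connected, and it is $T$-invariant because these linear equations do not involve $\omega$. On $Y$, all $F_i$ vanish, and the matrix $(\partial F_i/\partial v_a)_{i,a\le M}$ is diagonal and invertible. Near $Y$, the equations $F_1=\dots=F_M$ therefore define a manifold of dimension $\dim\cP$. It follows that at most one component of $X$ has closure meeting $Y$, and that such a component is $T$-invariant. It remains to show that the closure of $X^\circ$ meets $Y$.

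Fix $u_0$ and $u_{M+1},\dots,u_{2M}$, and allow $x_1,\dots,x_M$ to vary between size $|p|^{1/3}$ and size $O(1)$. As $p\to0$, the equations $F_i=\lambda$ tend uniformly, for $z$ in compact subsets of $(\C^*)^M$, to
\[
z_i^{-M}\prod_{a=1}^M(1-x_az_i)=\lambda .
\]
For distinct $z_i$ with product $1$, these are equivalent to the polynomial identity
\[
\prod_{a=1}^M(1-x_az)-\lambda z^M=(-1)^M\prod_{i=1}^M(z-z_i).
\]
This is a nonsingular linear system for $\lambda$ and the elementary symmetric functions of the $z_i$, and it gives $\lambda=(-1)^M(x_1\cdots x_M-1)$. So whenever the polynomial on the left has simple roots, the limiting equations have a single $W$-orbit of solutions $(z,\lambda)$ with distinct $z_i$, and these are nondegenerate. At $x_1=\dots=x_M=0$, this is the orbit of $\xi_0$.

Choose a path in $(v_1,\dots,v_M)$ along which the roots stay simple, starting where the $x_a$ are very small, and ending at a point with $v_1+\dots+v_M=0$ and distinct $x_a$. For small $p$, the implicit function theorem continues the solution $\xi_*$ to the start of this path, and then along it. At the endpoint, the limiting solution is $\lambda=0$, $z_i=1/x_i$, up to order. This is also an exact solution of $F_i=\lambda$, so by local uniqueness it is the continued solution. Hence the closure of $X^\circ$ meets $Y$, as required.
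\end{proof}

\end{document}
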